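\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\ab}{{\bf a},{\bf b}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\e}{{\rm e}}

\title{\bf Optimal Harnack Inequality for Infinite-Dimensional GEM Processes with Arbitrary Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feng and Wang proved a dimension-free Harnack inequality for GEM processes whose parameters are all at least $\frac14$. We prove it for all positive parameters and find the best constant for each power $p>1$. The exponential rate is also optimal, except when both parameters of a coordinate are small. In addition, we give a necessary and sufficient condition for the heat kernel to be bounded, and the exact short-time logarithmic asymptotics of its supremum and infimum in the two-parameter GEM case. The main tool is a comparison of the Wright--Fisher diffusion with a Bessel process.
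\end{abstract}

\section{Introduction}

GEM distributions are laws of random frequencies obtained by breaking a stick at independent beta-distributed proportions. They are basic models in population genetics and Bayesian statistics. Let $\bar\Delta_\infty=\{\x\in[0,1]^\N:\sum_i x_i\le1\}$, and define $\Phi:[0,1]^\N\to\bar\Delta_\infty$ and its right inverse $\Psi=(\psi_n)_{n\ge1}$ by
$$\Phi(\x)_n=x_n\prod_{i<n}(1-x_i),\qquad \psi_n(\x)=\frac{x_n}{1-\sum_{i<n}x_i},\qquad \frac00:=1.$$
Let $\pi_{a,b}$ be the Beta$(2a,2b)$ law. For positive sequences ${\bf a},{\bf b}$, put $\Xi_{\ab}=(\prod_i\pi_{a_i,b_i})\circ\Phi^{-1}$. The two-parameter GEM distribution corresponds to
\begin{equation}\label{GEM}
a_i=\frac{1-\alpha}2,\qquad b_i=\frac{\theta+i\alpha}2,\qquad 0\le\alpha<1,\ \theta>-\alpha.
\end{equation}

The Wright--Fisher semigroup $P^{a,b}_t$ on $[0,1]$ has generator $\frac12x(1-x)\partial_x^2+(a-(a+b)x)\partial_x$. It has a continuous positive density $p^{a,b}_t$ with respect to $\pi_{a,b}$. The GEM process of Feng and Wang \cite{FW07,FW} is the $\Xi_{\ab}$-symmetric process with semigroup
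\begin{equation}\label{def}
P_t^{\ab}f(\x)=\Big(\bigotimes_{i\ge1}P_t^{a_i,b_i}\Big)(f\circ\Phi)(\Psi(\x)).
\end{equation}

In \cite[Theorem 1.1]{FW}, Wang's dimension-free Harnack inequality \cite{W97} is established for $P_t^{\ab}$ by coupling, provided that $a_i\wedge b_i\ge\frac14$ for all $i$. Below this threshold the Bakry--\'Emery curvature is not bounded from below and the coupling estimate breaks down. In particular, \eqref{GEM} with $\alpha>\frac12$ is excluded. Among related works, Huang and Zhao \cite{HZ} apply the coupling to Cox--Ingersoll--Ross type models, Elad Altman \cite{EA} proves derivative formulae for Bessel processes of small dimension, and Nowak, Sj\"ogren and Szarek \cite{NSS} estimate $p_t^{a,b}$ up to constants depending on $(a,b)$. We know of no earlier inequality of the form \eqref{H} below for $a_i\wedge b_i<\frac14$.

To state the results, fix $p>1$ and put $q=p/(p-1)$. The Bessel semigroup $Q_t$ of dimension $4a$ has the Lebesgue density
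$$h_t(\xi,y)=\frac yt\Big(\frac y\xi\Big)^{2a-1}\e^{-(\xi^2+y^2)/(2t)}I_{2a-1}\Big(\frac{\xi y}t\Big),$$
extended by continuity to $\xi=0$. Define
$$\Lambda_p(a)=\sup_{\xi\ne\eta}\frac{2}{q(q-1)(\xi-\eta)^2}\log\int_0^\infty h_1(\xi,y)^qh_1(\eta,y)^{1-q}\dd y.$$
Let $\rho(x,y)=2|\arcsin\sqrt x-\arcsin\sqrt y|$, and let $K_{a,b}=K_{b,a}$ be given for $a\le b$ by
$$K_{a,b}=\begin{cases}\frac18\big(\sqrt{4a-1}+\sqrt{4b-1}\big)^2,&a\ge\frac14,\\[2pt] \frac16(a+3b-1),&a<\frac14.\end{cases}$$
The first line is the constant of \cite{FW}. We call $(a,b)$ \emph{regular} if $(a\wedge b)+15(a\vee b)\ge4$. This holds whenever $a\wedge b\ge\frac14$ or $a\vee b\ge\frac4{15}$. For $K=0$ we read $K/(\e^{2Kt}-1)$ as $1/(2t)$.

\begin{thm}\label{T1}
Let $a_i,b_i>0$ be arbitrary, and put $\Lambda_i=\Lambda_p(a_i\wedge b_i)$.
\begin{enumerate}
\item[$(1)$] There are $K_i=K(p,a_i,b_i)\in\R$, with $K_i=K_{a_i,b_i}$ for every regular pair, such that
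\begin{equation}\label{H}
(P_t^{\ab}f)^p(\x)\le (P_t^{\ab}f^p)(\y)\exp\bigg[\frac p{p-1}\sum_{i=1}^\infty\frac{\Lambda_iK_i\,\rho(\psi_i(\x),\psi_i(\y))^2}{\e^{2K_it}-1}\bigg]
\end{equation}
for all $t>0$, $\x,\y\in\bar\Delta_\infty$ and bounded measurable $f>0$.
\item[$(2)$] Suppose that \eqref{H} holds with some constants $\Lambda_i'>0$, $K_i'\in\R$ in place of $\Lambda_i,K_i$. Then $\Lambda_i'\ge\Lambda_i$ for every $i$, and $K_i'\le K_{a_i,b_i}$ whenever $\Lambda_i'=\Lambda_i$.
\item[$(3)$] For any set of indices, $(\Lambda_i,K_i)$ may be replaced in \eqref{H} by $\big(\frac1{(1\wedge2a_i)(1\wedge2b_i)},\,0\big)$.
\end{enumerate}
\end{thm}

The size of the best constant is as follows. Put $R_a=I_{2a}/I_{2a-1}$ and $M_a=\sup_{z>0}R_a(z)$.

\begin{prp}\label{P2}
The function $\Lambda_p$ is non-increasing and equals $1$ on $[\frac14,\infty)$. For $a<\frac14$ we have $\Lambda_p(a)>1$,
$$\sup_{p>1}\Lambda_p(a)=M_a^2\in\Big[\frac1{8a},\frac1{4a}\Big],\qquad C_p^{-1}a^{-1/p}\le\Lambda_p(a)\le C_p\,a^{-1/p},$$
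where $C_p$ depends only on $p$.
\end{prp}

\paragraph{Remark 1.1.} (1) For $a_i\wedge b_i\ge\frac14$, inequality \eqref{H} is that of \cite{FW}. If some parameter is below $\frac14$, it fails with $\Lambda_i=1$, whatever the rates. For regular pairs the simple choice $\Lambda_i=1\vee\frac1{4(a_i\wedge b_i)}$ works for all $p$.

(2) The sum in \eqref{H} can be replaced by $Ct^{-1}\sum_i\rho(\psi_i(\x),\psi_i(\y))^2$ for some constant $C$ if and only if $\inf_i(a_i\wedge b_i)>0$.

(3) For an irregular pair the constant $\Lambda_i$ is optimal, but our $K_i$ is not explicit and we do not determine the best rate. By Theorem \ref{T1}(2), that rate is negative.

\medskip
In \cite{FW} the heat kernel is shown to be bounded if $a_i\wedge b_i\ge\frac14$ for large $i$ and $(a_i+b_i)/\log i\to\infty$. The next result gives the exact condition at each fixed time.

\begin{thm}\label{T3}
Let $t>0$. Then $P_t^{\ab}$ is bounded from $L^1(\Xi_{\ab})$ to $L^\infty(\Xi_{\ab})$ if and only if
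\begin{equation}\label{crit}
\sum_{i=1}^\infty(1+2a_i+2b_i)\frac{a_i\vee b_i}{a_i\wedge b_i}\,\e^{-(a_i+b_i)t}<\infty.
\end{equation}
In this case $P_t^{\ab}$ has the density $p_t^{\ab}(\x,\y)=\prod_ip_t^{a_i,b_i}(\psi_i(\x),\psi_i(\y))$, which is bounded and bounded away from zero.
\end{thm}

For \eqref{GEM} with $0<\alpha\le\frac12$ and $\theta\ge1-\alpha$, the bound $|\log p_t^{\ab}|\le c\,t^{-2}$ is given in \cite{FW}. We obtain the exact asymptotics for all $\alpha\in(0,1)$.

\begin{cor}\label{C4}
Assume \eqref{GEM} with $\alpha>0$. Then \eqref{crit} holds for all $t>0$, and
$$\lim_{t\to0}t^2\log\sup p_t^{\ab}=\frac{24\zeta(3)}\alpha,\qquad
\lim_{t\to0}t^2\log\inf p_t^{\ab}=-\frac{2\pi^2\log2-3\zeta(3)}\alpha.$$
\end{cor}

Section 2 treats the Wright--Fisher diffusion and contains the proof of Proposition \ref{P2}. Section 3 passes to infinite products.

\section{Harnack inequality for the Wright--Fisher diffusion}

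Fix $a,b>0$ and write $P_t=P_t^{a,b}$, $p_t=p_t^{a,b}$, and
$$A=4a-1,\quad B=4b-1,\quad\sigma=2a+2b,\quad T_K(t)=\frac{\e^{2Kt}-1}{2K},\quad T_0(t)=t.$$
We use the coordinate $r\in[0,\pi]$ given by $x=\sin^2(r/2)$, in which $\rho$ is the Euclidean distance. Primes denote derivatives in $r$, or in $\xi$ for the Bessel process. The generator becomes $L=\frac12\partial_r^2+\beta\partial_r$, and the Taylor series of $\cot$ and $\tan$ give
\begin{equation}\label{kappa}
\begin{split}
\beta(r)&=\frac A4\cot\frac r2-\frac B4\tan\frac r2=\frac A{2r}-r\kappa(r),\\
\kappa(r)&=\sum_{j\ge1}\frac{\zeta(2j)}{(2\pi)^{2j}}\big(A+(4^j-1)B\big)r^{2j-2},\qquad \kappa(0)=\frac{a+3b-1}6.
\end{split}
\end{equation}
The reflection $r\mapsto\pi-r$ exchanges $a$ and $b$. The semigroup preserves polynomials in $x$ and does not raise their degree.

For equivalent probability measures $\mu,\nu$ with $\ell={\rm d}\mu/{\rm d}\nu$, put
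$$D(\mu,\nu)=\frac{\log\nu(\ell^q)}{q(q-1)},\qquad E_s(\mu,\nu)=\sup_{0\le f\le1}\{\mu(f)-s\nu(f)\}=\nu((\ell-s)^+).$$
By H\"older's inequality and its equality case,
\begin{equation}\label{dual}
D(\mu,\nu)\le c\iff \mu(f)^p\le\nu(f^p)\,\e^{qc}\ \text{ for all bounded }f\ge0.
\end{equation}
This duality with R\'enyi divergence is well known, see \cite{AC}. Taylor's formula gives
\begin{equation}\label{layer}
\nu(\ell^q)-1=q(q-1)\int_0^\infty s^{q-2}\{E_s(\mu,\nu)-(1-s)^+\}\dd s.
\end{equation}
So a comparison of all the $E_s$, which is Blackwell's order \cite{Bl}, implies a comparison of $D$. In particular, $D$ does not increase when the same Markov kernel is applied to $\mu$ and $\nu$. Write
$$D_t(r_1,r_2)=D(P_t(r_1,\cdot),P_t(r_2,\cdot)),\qquad \tilde D_t(\xi,\eta)=D(Q_t(\xi,\cdot),Q_t(\eta,\cdot)).$$
By scaling, $\Lambda_p(a)$ is the best constant in $\tilde D_t(\xi,\eta)\le\Lambda_p(a)(\xi-\eta)^2/(2t)$.

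\begin{thm}\label{T21}
Consider the inequality
\begin{equation}\label{H1}
D_t(r_1,r_2)\le\frac{\Lambda(r_1-r_2)^2}{2T_K(t)},\qquad t>0,\ r_1,r_2\in[0,\pi].
\end{equation}
\begin{enumerate}
\item[$(1)$] It holds with $\Lambda=\Lambda_p(a\wedge b)$ and some $K$. For regular $(a,b)$ one can take $K=K_{a,b}$.
\item[$(2)$] It implies $\Lambda\ge\Lambda_p(a\wedge b)$, and in case of equality $K\le K_{a,b}$.
\item[$(3)$] It holds with $\Lambda=\frac1{(1\wedge2a)(1\wedge2b)}$ and $K=0$.
\end{enumerate}
\end{thm}

\subsection{Gradient and kernel estimates}

We first collect some classical facts, see \cite{Wat} for those on Bessel functions. The function $R=R_a$ satisfies
\begin{equation}\label{Rfacts}
R(z)=\sum_{n\ge1}\frac{2z}{z^2+j_n^2}\le\frac z{4a},\qquad R'=1-R^2-\frac AzR,
\end{equation}
where the $j_n$ are the positive zeros of $J_{2a-1}$. As $z\to\infty$, we have $z(R-1)\to-A/2$ and $z^2R'\to A/2$. The function $(zR)'/R$ is positive, with limits $2$ at $0$ and $1$ at $\infty$. Hence
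\begin{equation}\label{zR}
(zR)'\ge c_aR\quad\text{for some }c_a>0.
\end{equation}

Under $Q_t(\xi,{\rm d}y)$, the variable $y^2/(2t)$ is Gamma$(2a+\Pi)$, where $\Pi$ is Poisson with mean $\xi^2/(2t)$. Put $F(t,\xi,y)=Q_t(\xi,[y,\infty))$. Differentiating the Poisson weights gives
\begin{equation}\label{Fxi}
F_\xi=R(\xi y/t)\,h_t(\xi,y),\qquad \partial_\xi\log h_1(\xi,y)=yR(\xi y)-\xi.
\end{equation}
The first identity implies $|(Q_tf)'|\le M_aQ_t|f'|$.

Let $d_m(t)$ be the law at time $t$ of the death process started at infinity with rates $\lambda_m=m(m+\sigma-1)/2$. Then (see \cite{EG})
\begin{equation}\label{mix}
P_t(x,\cdot)=\sum_{m\ge0}d_m(t)\sum_{l=0}^m\binom mlx^l(1-x)^{m-l}\,{\rm Beta}(2a+l,2b+m-l).
\end{equation}
Finally, \cite[Theorem A]{NSS} states, in our normalization, that for $0<t\le1$
\begin{equation}\label{NSS}
p_t(r,z)\asymp(t+rz)^{-A/2}\big(t+(\pi-r)(\pi-z)\big)^{-B/2}\,t^{-1/2}\e^{-(r-z)^2/(2t)},
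\end{equation}
with constants depending only on $a,b$.

\begin{lem}\label{Lgrad}
If $f$ is $C^1$ in $x$, then $\|\partial_xP_tf\|_\infty\le\|\partial_xf\|_\infty$ and
$$|(P_tf)'|\le\{(1\wedge2a)(1\wedge2b)\}^{-1/2}P_t|f'|.$$
\end{lem}

\begin{proof}
Fix $m$ in \eqref{mix}. Let $w_l(x)$ be the binomial weights and $g_l(y)$ the beta densities. For $l+k=m-1$, put
$$v_l=m\binom{m-1}lx^l(1-x)^k,\qquad \omega_l=\frac{\Gamma(\sigma+m)\,y^{2a+l}(1-y)^{2b+k}}{\Gamma(2a+l+1)\Gamma(2b+k+1)}.$$
Then $\partial_y\omega_l=g_l-g_{l+1}$, so that
$$\partial_x\sum_{l=0}^mw_l\int fg_l\dd y=\sum_{l=0}^{m-1}v_l\int\omega_l\,\partial_yf\dd y.$$
Since $\sum_lv_l\int\omega_l\dd y=m/(\sigma+m)\le1$, we may differentiate \eqref{mix} term by term, and the first claim follows. Moreover,
$$x(1-x)v_l^2\omega_l^2=y(1-y)\frac{(l+1)(k+1)}{(l+2a)(k+2b)}\,w_lg_l\,w_{l+1}g_{l+1}.$$
The second claim now follows from $\sum_l\sqrt{w_lg_lw_{l+1}g_{l+1}}\le\sum_lw_lg_l$.
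\end{proof}

The next lemma is the interpolation argument of Bakry and Ledoux \cite{BL}. It is used with a constant $M>1$ in \cite{BBBC}, and for Harnack inequalities in \cite{BGL}. Let $\mathcal N$ be the standard normal distribution function and $U=\mathcal N'\circ\mathcal N^{-1}$.

\begin{lem}\label{LBL}
Let $S_t$ be $P_t$ or $Q_t$, and suppose $|(S_tf)'|\le MS_t|f'|$ for all $t$ and all smooth $f$ with bounded derivative. Then $|(S_tf)'|\le Mt^{-1/2}U(S_tf)$ for measurable $0\le f\le1$, and
$$D(S_t(r_1,\cdot),S_t(r_2,\cdot))\le M^2(r_1-r_2)^2/(2t).$$
\end{lem}

\begin{proof}
Take $f$ with values in $(0,1)$, polynomial in $x$ in the first case and with $f'\in C_c^\infty(0,\infty)$ in the second. Put $g=S_{t-s}f$ and $\mathcal B(s)=S_s(U(g))$. Since $UU''=-1$, It\^o's formula and the Cauchy--Schwarz inequality give
$$-\partial_s\mathcal B^2=S_s(U(g))\,S_s\big(g'^2/U(g)\big)\ge(S_s|g'|)^2\ge M^{-2}|(S_tf)'|^2.$$
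Integrating in $s$, we see that $\mathcal N^{-1}(S_tf)$ is $Mt^{-1/2}$-Lipschitz. This extends to measurable $f$ by approximation. Hence each $E_s$ of the pair is at most $E_s$ of two unit-variance normal laws whose means differ by $M|r_1-r_2|/\sqrt t$. Now use \eqref{layer}.
\end{proof}

The two lemmas prove Theorem \ref{T21}(3). They also give $\Lambda_p(a)\le M_a^2$.

\begin{lem}\label{Lfar}
There is $C=C(p,a,b)$ such that, for $t\le1$ and $\delta=|\xi-\eta|$, both $\tilde D_1(\xi,\eta)$ and $D_t(\sqrt t\xi,\sqrt t\eta)$ are at most $\delta^2/2+C\log(2+\delta)$.
\end{lem}

\begin{proof}
We have $h_1(\xi,y)\asymp y^A(1+\xi y)^{-A/2}\e^{-(\xi-y)^2/2}$. By \eqref{NSS}, the rescaled Wright--Fisher density on $[0,\pi/\sqrt t]$ has the same form, with an analogous factor for the right endpoint. The ratio $(1+\xi y)/(1+y^2)$ and its inverse are at most $(1+|\xi-y|)^2$. So both densities equal $w(y)\e^{-(\xi-y)^2/2}$ up to factors $(2+|\xi-y|)^{\pm C}$, where
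$$w(y)=(1\wedge y)^A\quad\text{or}\quad w(y)=(1\wedge y)^A\big(1\wedge(\pi/\sqrt t-y)\big)^B.$$
The integrals of $w$ over unit intervals are uniformly bounded. With $m=q\xi+(1-q)\eta$ we have
$$q(\xi-y)^2+(1-q)(\eta-y)^2=(y-m)^2-q(q-1)\delta^2.$$
Integration gives $\nu(\ell^q)\le(2+\delta)^{C}\e^{q(q-1)\delta^2/2}$.
\end{proof}

\subsection{The Bessel constant}

\begin{proof}[Proof of Proposition \ref{P2}]
(a) Increasing $a$ adds an independent gamma variable to $y^2/2$. So $\Lambda_p$ is non-increasing.

Clearly $M_a\ge1$. If $M_a>1$, it is attained at some $z$, and \eqref{Rfacts} gives $M_a^2=1-AR(z)/z$. Hence $M_a=1$ for $a\ge\frac14$, and $M_a^2\le\frac1{4a}$ for $a<\frac14$. The recurrence
$$\frac1{R_a}=\frac{4a}z+R_{a+1/2}\le\frac{4a}z+\frac z{4a+2}$$
gives $M_a^2\ge\frac1{8a}$.

Let $J(\xi)=\int(\partial_\xi\log h_1)^2h_1\dd y$ be the Fisher information. Apply Fatou's lemma to $\nu(\ell^q-1-q(\ell-1))/(\xi-\eta)^2$ as the two starting points merge. This gives
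\begin{equation}\label{Fisher}
J(\xi)\le\Lambda_p(a).
\end{equation}
By \eqref{Fxi}, $J(\xi)=1-\int y^2R'(\xi y)h_1(\xi,y)\dd y$. Since $z^2R'(z)$ is bounded and tends to $A/2$, we get $\xi^2(J(\xi)-1)\to-A/2$ as $\xi\to\infty$. Thus $\Lambda_p(a)\ge1$, strictly if $a<\frac14$. Together with $\Lambda_p(a)\le M_a^2$, this gives $\Lambda_p(a)=1$ for $a\ge\frac14$.

(b) Let $\Lambda=\sup_p\Lambda_p(a)$. Apply \eqref{dual} to $1_{[y,\infty)}$ and optimize in $p$. We find that $\sqrt{-2\log F(1,\cdot,y)}$ is $\sqrt\Lambda$-Lipschitz, that is,
$$R(\xi y)\,h_1(\xi,y)/F\le\sqrt{-2\Lambda\log F}.$$
Fix $z>0$, take $\xi=z/y$ and let $y\to\infty$. Then $h_1(\xi,y+s/y)/h_1(\xi,y)\to\e^{-s}$ for $s\ge0$, with the bound $\e^{-s/2}$ for large $y$. So $h_1/F\sim y$ and $-2\log F\sim y^2$. Hence $R(z)\le\sqrt\Lambda$, and $\Lambda=M_a^2$.

(c) In this step $a<\frac14$ and constants depend only on $p$. The Poisson representation gives $F(1,0,1)\le Ca$ and $F(1,\xi,1)\ge c\xi^2$ for $\xi\le1$. For small $a$, choose $\xi\le1$ with $(c\xi^2)^p=\e\,Ca$. Then \eqref{dual} yields $1\le q\Lambda_p(a)\xi^2/2$. This is the lower bound, since $\Lambda_p\ge1$ covers the remaining $a$.

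For the upper bound, first let $\xi\le2\eta$. Comparing with the two Poisson laws, we get
$$\log\nu(\ell^q)\le\frac{\eta^2}2\Big\{(\xi/\eta)^{2q}-1-q\big((\xi/\eta)^2-1\big)\Big\}\le C(\xi-\eta)^2.$$
Now let $\xi>2\eta$. We have $h_1(\xi,y)=\e^{-\xi^2/2}\mathcal I(\xi y)h_1(0,y)$, where
$$1\le\mathcal I(z)=\sum_{n\ge0}\frac{(z^2/4)^n}{n!\,(2a)_n}\le1+\frac{z^2\e^z}{8a},\qquad h_1(0,y)\le Ca\,y^A\e^{-y^2/2}.$$
By Minkowski's inequality,
$$\nu(\ell^q)\le\e^{(q-1)\eta^2/2}\int\mathcal I(\xi y)^qh_1(0,y)\dd y\le\e^{C\xi^2}\big(1+Ca^{-1/p}\xi^2\e^{C\xi^2}\big)^q.$$
So $\log\nu(\ell^q)\le Ca^{-1/p}\xi^2\le4Ca^{-1/p}(\xi-\eta)^2$.
\end{proof}

\begin{lem}\label{Lcpt}
If $a<\frac14$, there is $N$ such that the supremum defining $\Lambda_p(a)$ may be restricted to $\xi,\eta\le N$.
\end{lem}

\begin{proof}
Since $\Lambda_p(a)>1$, it suffices to show that $\limsup2\tilde D_1(\xi,\eta)/(\xi-\eta)^2\le1$ as $\xi+\eta\to\infty$. By Lemma \ref{Lfar} we may assume that $\xi-\eta\to\delta\in\R$. As $z(R(z)-1)$ is bounded, \eqref{Fxi} gives, uniformly in $y$,
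$$\log\ell(y)=(\xi-\eta)(y-\eta)-\tfrac12(\xi-\eta)^2+O(|\xi-\eta|/\eta).$$
Under $\nu=Q_1(\eta,\cdot)$, the variable $y-\eta$ converges in law to a standard normal, and its exponential moments stay bounded. Therefore
$$(\xi-\eta)^{-2}\nu\big(\ell^q-1-q(\ell-1)\big)\to\delta^{-2}\big(\e^{q(q-1)\delta^2/2}-1\big),$$
where the limit is read as $q(q-1)/2$ if $\delta=0$. So the ratio in question tends to $1$.
\end{proof}

\subsection{Comparison with the Bessel process}

We show that a solution of the Wright--Fisher equation is never steeper than a Bessel solution with step initial data at the same height. Steepness comparisons for a single equation go back to \cite{KPP}. Here the two equations differ, and their difference is controlled by the monotonicity of $zR(z)$.

For $w\in(0,1)$, let $W(t,\xi,w)=F_\xi(t,\xi,y)$, where $y$ solves $F(t,\xi,y)=w$. For each $\epsilon>0$ there is $c>0$ such that
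\begin{equation}\label{Wlow}
W(t,\xi,w)\ge c\min\{\xi/t,\ t^{-1/2}\},\qquad \epsilon\le w\le1-\epsilon.
\end{equation}
Indeed, by scaling we may take $t=1$. For bounded $\xi$, the point $y$ stays in a compact subset of $(0,\infty)$, and \eqref{Fxi} applies. As $\xi\to\infty$, the function $h_1(\xi,\xi+\cdot)$ converges locally uniformly to the normal density. So $y-\xi$ stays bounded and $R(\xi y)\to1$.

\begin{lem}\label{Lcomp}
Let $r_*\in(0,\pi]$ and $K\in\R$ be such that
\begin{equation}\label{mono}
r\mapsto(\kappa(r)-K)\,rR(cr)\ \text{ is non-decreasing on }[0,r_*)\text{ for every }c>0.
\end{equation}
Let $f$ be a polynomial in $x$ with values in $(0,1)$, and put $u=P_tf$, $T=T_K(t)$. Suppose that
\begin{equation}\label{bc}
|u'|<W(T,r_*,u)\wedge W(T,r_*,1-u)\quad\text{at }r=r_*,\text{ for }0<t\le t_0.
\end{equation}
Then, for $t\le t_0$, $r_1,r_2\le r_*$ and $s>0$,
$$u(t,r_1)-s\,u(t,r_2)\le E_s\big(Q_T(r_1,\cdot),Q_T(r_2,\cdot)\big).$$
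\end{lem}

\begin{proof}
(a) Put $G(t,r,y)=F(T,r,\e^{Kt}y)$. By the scaling of $F$ and by \eqref{Fxi},
$$G_t=\tilde LG,\quad\tilde L:=\tfrac12\partial_r^2+\Big(\frac A{2r}-Kr\Big)\partial_r,\qquad \frac{G_r}{G_y}=-\e^{-Kt}R\Big(\frac{\e^{Kt}ry}T\Big).$$
The function $G$ is smooth in $(t,v,y)$, where $v=r^2\ge0$ and $t,y>0$. In $y$ it decreases from $1$ to $0$, with $G_y<0$. So the equation $u(t,r)=G(t,r,Y(t,r))$ defines a function $Y$ which is smooth in $(t,v)$. We claim that $Y_r\ge0$ on $(0,t_0]\times[0,r_*]$.

Differentiating the defining equation gives $u'=W(T,r,u)+G_yY_r$. We have $|u'|\le C_fr$, and $u$ stays in a compact subset of $(0,1)$. So \eqref{Wlow} shows that $Y_r(t_1,\cdot)\ge0$ for every sufficiently small $t_1>0$. Fix such a $t_1$. By \eqref{bc} and compactness, $Y_r>0$ on $[t_1,t_0]\times[r_0,r_*]$ for some $r_0\in(0,r_*)$.

(b) In the variable $v$ we have $L=2v\partial_v^2+(4a-2v\kappa)\partial_v$. Substituting $u=G(t,r,Y)$ in $u_t=Lu$ gives
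$$Y_t=2vY_{vv}+\Big(4a-2v\kappa+4v\frac{G_{vy}}{G_y}\Big)Y_v+2v\frac{G_{yy}}{G_y}Y_v^2+H(t,v,Y),$$
where
$$H(t,v,y)=\e^{-Kt}(\kappa(r)-K)\,rR(\e^{Kt}ry/T).$$
The function $H$ is smooth in $v$, and $H_v\ge0$ by \eqref{mono}. Hence $Z=Y_v$ satisfies
$$Z_t\ge2vZ_{vv}+(2+4a+vc_1)Z_v+c_2Z\quad\text{on }[t_1,t_0]\times[0,r_0^2],$$
with continuous functions $c_1,c_2$. Take $C>\sup c_2$, and suppose that $\e^{-Ct}Z$ has a negative minimum on this rectangle. By (a), it is attained at a point with $t>t_1$ and $v<r_0^2$. There $Z_t\le CZ$. If $v>0$, then $Z_v=0$ and $Z_{vv}\ge0$. If $v=0$, then $Z_v\ge0$ and the second-order term vanishes. In both cases $Z_t\ge c_2Z>CZ$, a contradiction. This proves the claim.

(c) Let $r_1\ge r_2$ and $y=Y(t,r_2)$. Then $u(t,r_2)=G(t,r_2,y)$ and $u(t,r_1)\le G(t,r_1,y)$. The assertion follows by using the test function $1_{[\e^{Kt}y,\infty)}$ in $E_s$. For $r_1<r_2$, apply the claim to $1-f$ and use the test function $1_{[0,\e^{Kt}y)}$ in the same way.
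\end{proof}

\begin{proof}[Proof of Theorem \ref{T21}(1)]
(a) If $a\wedge b\ge\frac14$, then \eqref{H1} with $\Lambda=1$ and $K=K_{a,b}$ is \cite[Theorem 2.1]{FW}, in the form \eqref{dual}.

For the other regular pairs we may assume that $a<\frac14$ and $a+15b\ge4$. Then $B>0$ and $A+15B\ge0$. By \eqref{kappa}, $\kappa$ is non-decreasing. So \eqref{mono} holds with $r_*=\pi$ and $K=\kappa(0)=K_{a,b}$. Condition \eqref{bc} holds because $u'(t,\pi)=0$. Polynomials suffice in the definition of $E_s$, so Lemma \ref{Lcomp} and \eqref{layer} give
$$D_t(r_1,r_2)\le\tilde D_{T_K(t)}(r_1,r_2)\le\frac{\Lambda_p(a)(r_1-r_2)^2}{2T_K(t)}.$$

(b) Let $(a,b)$ be irregular. Then $\Lambda:=\Lambda_p(a\wedge b)>1$. From now on constants may depend on $p,a,b$. With $\delta=|r_1-r_2|$, it suffices to find $t_0>0$ such that
\begin{equation}\label{goal}
D_t(r_1,r_2)\le\Big(\frac\Lambda{2t}+C\Big)\delta^2,\qquad t\le t_0.
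\end{equation}
Indeed, $D_t$ is non-increasing in $t$, and $1/T_K(t)\ge1/t+|K|$ for $K<0$. So \eqref{H1} follows for sufficiently negative $K$.

By Lemma \ref{Lfar} and $\Lambda>1$, there is $N$ such that \eqref{goal} holds when $\delta\ge N\sqrt t$. So assume that $\delta\le N\sqrt t\le\pi/12$. After a reflection, which may exchange $a$ and $b$, we have $r_1,r_2\le7\pi/12$.

(c) We have
\begin{equation}\label{score}
|\partial_r\log p_t(r,z)|\le C/t,\qquad t\le1.
\end{equation}
To see this, apply Lemmas \ref{Lgrad} and \ref{LBL} to $P_{t/2}f$ with $f=p_{t/2}(\cdot,z)/(2\sup p_{t/2})$. By \eqref{NSS}, $\e^{-C/t}\le P_{t/2}f\le\frac12$, and $U(w)\le Cw\sqrt{\log(1/w)}$ for $w\le\frac12$.

Let $r_*=3\pi/4$ and $V=[2\pi/3,\pi]$. By \eqref{zR}, condition \eqref{mono} holds for some $K_0<0$. Put $T=T_{K_0}(t)\le t$. Suppose that $f$ is $C^1$ in $x$, takes values in $(0,1)$, and equals $\frac12$ on $V$. By \eqref{NSS} and \eqref{score},
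$$|P_tf(r_*)-\tfrac12|+|(P_tf)'(r_*)|\le Ct^{-1}\e^{-c/t}\le\tfrac18,\qquad t\le t_0,$$
with $t_0$ independent of $f$. By the first part of Lemma \ref{Lgrad}, the same bound with $\frac14$ holds for polynomials which are $C^1$-close to $f$. By \eqref{Wlow}, these polynomials satisfy \eqref{bc} if $t_0$ is small enough, again independently of $f$.

Write $\mu=P_t(r_1,\cdot)$, $\nu=P_t(r_2,\cdot)$, and let $\tilde\mu,\tilde\nu,\tilde\ell$ be the corresponding objects for $Q_T$. Lemma \ref{Lcomp} and approximation give
$$\mu(f)-s\nu(f)\le E_s(\tilde\mu,\tilde\nu)\quad\text{for all measurable }0\le f\le1\text{ with }f|_V=\tfrac12.$$

(d) By \eqref{score}, $|\log\ell|\le\epsilon:=C\delta/t\le CN/\sqrt t$. By \eqref{NSS}, $\nu(V)\le C\e^{-c/t}$. Replacing an arbitrary test function by $\frac12$ on $V$, we get
$$E_s(\mu,\nu)\le E_s(\tilde\mu,\tilde\nu)+\nu(V)\sinh\epsilon,\qquad|\log s|\le\epsilon.$$
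For the other values of $s$ we have $E_s(\mu,\nu)=(1-s)^+\le E_s(\tilde\mu,\tilde\nu)$. So \eqref{layer} gives
$$\nu(\ell^q)-\tilde\nu(\tilde\ell^q)\le C\epsilon^2\e^{C\epsilon-c/t}\le C\delta^2t^{-2}\e^{C/\sqrt t-c/t}\le C\delta^2.$$
As $\tilde\nu(\tilde\ell^q)\ge1$, it follows that $D_t(r_1,r_2)\le\Lambda_p(a)\delta^2/(2T)+C\delta^2$. Since $\Lambda_p(a)\le\Lambda$ and $1/T=1/t+O(1)$, this proves \eqref{goal}.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem \ref{T21}(2)]
Let $a\le b$, and suppose that \eqref{H1} holds with constants $\Lambda',K'$. We prove that
\begin{equation}\label{opt}
\Lambda_p(a)\le\Lambda'\big(1+(K_{a,b}-K')t\big)+o(t),\qquad t\to0,
\end{equation}
when $a<\frac14$, and an analogous estimate when $a\ge\frac14$.

(a) Let $a\ge\frac14$. Letting $r_1\to r_2$ in \eqref{H1} bounds the Fisher information of $P_t(r,\cdot)$ by $\Lambda'/T_{K'}(t)$. By the Cauchy--Schwarz inequality,
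$$|(P_tf)'|^2\le\frac{\Lambda'}{T_{K'}(t)}\big(P_tf^2-(P_tf)^2\big).$$
Take $f\in C_c^\infty(0,\pi)$ with $f(r)=r-r_0$ near $r_0$. At $r_0$, the left side is $1+2\beta't+O(t^2)$, and the variance is $t+\beta't^2+O(t^3)$. So $\Lambda'\ge1$, and $\Lambda'=1$ forces $K'\le-\beta'(r_0)$. Finally,
$$\inf_r(-\beta')=\inf_r\Big\{\frac A{8\sin^2(r/2)}+\frac B{8\cos^2(r/2)}\Big\}=K_{a,b}.$$

(b) Let $a<\frac14$, $K=\kappa(0)=K_{a,b}$ and $T=T_K(t)$. Take $N$ from Lemma \ref{Lcpt}. Let $\tilde P_t$ be the semigroup generated by $\tilde L$, so that $\tilde P_tf=Q_T(f(\e^{-Kt}\,\cdot))$. Let $\chi$ be a smooth cutoff, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For polynomial $f$ and $r\le1$, Duhamel's formula gives
$$\mathcal E(r):=\tilde P_t(\chi f)(r)-P_tf(r)=\int_0^t\tilde P_s\vartheta_s(r)\dd s,$$
where, with $u=P_{t-s}f$,
$$\vartheta_s=\chi\,(\kappa-K)ru'+\chi'u'+u\tilde L\chi.$$
We have $\kappa(r)-K=O(r^2)$ on $[0,2]$, and the derivatives of $\chi$ vanish on $[0,1]$. So Lemma \ref{LBL} gives $|\vartheta_s(r)|\le Cr^3(t-s)^{-1/2}\|f\|_\infty$. For $r\le N\sqrt T$ and $s\le t\le1$, the sixth moment of $\tilde P_s(r,\cdot)$ is at most $Ct^3$. By \eqref{Fisher}, $|(\tilde P_s\vartheta)'|^2\le Cs^{-1}\tilde P_s\vartheta^2$. Thus, for small $t$ and $r_1,r_2\le N\sqrt T$,
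\begin{equation}\label{Duh}
|\mathcal E(r_2)|\le Ct^2\|f\|_\infty,\qquad|\mathcal E(r_1)-\mathcal E(r_2)|\le Ct^{3/2}|r_1-r_2|\,\|f\|_\infty.
\end{equation}
By approximation, these bounds hold for all bounded measurable $f$.

(c) Let $\xi,\eta\le N$ and $\delta=|\xi-\eta|$. Let $\mu,\nu$ be the laws under $P_t$ started at $\sqrt T\xi$ and $\sqrt T\eta$. For any positive $g$, Young's inequality gives
\begin{equation}\label{Young}
\nu(\ell^q)\ge q\mu(g^{q-1})-(q-1)\nu(g^q)=1+q(\mu-\nu)(f_1)-\nu(f_2),
\end{equation}
where $f_1=g^{q-1}-1$ and $f_2=(q-1)g^q-qg^{q-1}+1$.

Put $\tilde\nu=Q_1(\eta,\cdot)$, $\tilde\ell=h_1(\xi,\cdot)/h_1(\eta,\cdot)$ and $y_t=|\log t|^{2/3}$. With $y=\e^{Kt}r/\sqrt T$, choose $g(r)=\tilde\ell(y)$ for $y\le y_t$, and $g(r)=1$ otherwise. By \eqref{Fxi}, $|\log\tilde\ell(y)|\le\delta(M_ay+N)$. So for small $t$ the functions $f_1,f_2$ are supported in $[0,1]$, and $\|f_j\|_\infty\le\delta^j\,t^{-o(1)}$.

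By \eqref{Duh}, replacing $P_t$ by $\tilde P_t$ changes the right side of \eqref{Young} by at most $\delta^2t^{2-o(1)}$. After this replacement it equals
$$1+\tilde\nu\Big(\big(\tilde\ell^q-1-q(\tilde\ell-1)\big)1_{[0,y_t]}\Big)\ge\tilde\nu(\tilde\ell^q)-C\delta^2\e^{-y_t^2/4}.$$
Hence, uniformly in $\xi,\eta\le N$,
$$D_t(\sqrt T\xi,\sqrt T\eta)\ge\tilde D_1(\xi,\eta)-o(t)\,\delta^2.$$
The left side is at most $\Lambda'\delta^2T_K(t)/(2T_{K'}(t))$. Divide by $\delta^2/2$ and take the supremum over $\xi,\eta\le N$. This gives \eqref{opt}, and both assertions follow.
\end{proof}

\subsection{Heat kernel estimates}

Let $a\le b$. We have $p_t(x,y)=\sum_{n\ge0}\e^{-\lambda_nt}e_n(x)e_n(y)$, where the $e_n$ are the orthonormal Jacobi polynomials, $e_0=1$, and
\begin{equation}\label{en}
e_n(x)^2\big|_{x=1}=\frac{(2n+\sigma-1)(\sigma)_{n-1}(2b)_n}{n!\,(2a)_n},\qquad n\ge1.
\end{equation}
If $b\ge\frac14$, then $|e_n|$ is largest at $x=1$ \cite[Theorem 7.32.1]{Sz}. In this subsection and the next section the arguments of $p_t$ are in the coordinate $x$.

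\begin{lem}\label{Lker}
Let $a\le b$ and $\varepsilon=(1+\sigma)\frac ba\e^{-\sigma t/2}$.
\begin{enumerate}
\item[$(1)$] $\sup p_t\ge1+\varepsilon$.
\item[$(2)$] If $\sigma\ge1$, then $\sup p_t=p_t(1,1)$. If also $\varepsilon<1$, then $|p_t-1|\le\varepsilon/(1-\varepsilon)$.
\item[$(3)$] $\inf p_t=\mathbb P(\tau\le t)$, where $\tau$ is a sum of independent exponential variables with rates $\lambda_1,\lambda_2,\dots$
\item[$(4)$] If \eqref{H1} holds for $p=2$, then $|\log p_t|\le\Lambda\pi^2/T_K(t/2)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), keep the first two terms of $p_t(1,1)$. If $\sigma\ge1$, then $b\ge\frac14$ and $\lambda_n\ge n\sigma/2$. Moreover, for $n\ge1$,
$$\frac{e_{n+1}(1)^2}{e_n(1)^2}=\frac{2n+\sigma+1}{n+1}\cdot\frac{n+\sigma-1}{2n+\sigma-1}\cdot\frac{n+2b}{n+2a}\le(1+\sigma)\frac ba.$$
So the $n$-th term of the expansion is at most $\varepsilon^n$ in absolute value, which gives (2).

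By \eqref{mix}, $p_t\ge d_0(t)=\mathbb P(\tau\le t)$ and $p_t(0,y)=\sum_md_m(t)\frac{(\sigma)_m}{(2b)_m}(1-y)^m$. Letting $y\to1$ gives (3).

Part (4) is the standard consequence of the Harnack inequality used in \cite{FW}. Let $c=\Lambda\pi^2/T_K(t/2)$, $g_x=p_{t/2}(x,\cdot)$ and $m=\pi_{a,b}$. Integrating $(P_{t/2}f)^2(x)\le\e^cP_{t/2}f^2(y)$ in $y$ gives $m(g_x^2)\le\e^c$, hence $p_t\le\e^c$. By Jensen's inequality and $m(g_x\log g_x)\ge0$,
$$\log p_t(x,y)\ge m(g_x\log g_y)\ge-m\big(g_x\log(g_x/g_y)\big)\ge-\log m(g_x^2/g_y)\ge-c.\qedhere$$
\end{proof}

\section{Proofs of Theorems \ref{T1}, \ref{T3} and Corollary \ref{C4}}

\begin{proof}[Proof of Theorem \ref{T1}]
The quantity $D$ is additive over finite products. So Theorem \ref{T21}(1), (3) and \eqref{dual} give the asserted inequalities for $\bigotimes_iP_t^{a_i,b_i}$ and bounded cylindrical functions. They extend to all bounded measurable functions by approximation in $L^1$ of the sum of the two transition laws. By \eqref{def}, this proves (1) and (3).

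For (2), take $f=g\circ\psi_i$. Choose $\x,\y$ such that $\Psi(\x),\Psi(\y)\in[0,1)^\N$ differ only in the $i$-th coordinate. Then \eqref{H} reduces to \eqref{H1} for $(a_i,b_i)$, the endpoint $1$ being covered by continuity. Now apply Theorem \ref{T21}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\varepsilon_i$ be the $i$-th term of \eqref{crit}. Test on functions of $\psi_1,\dots,\psi_n$ and use Lemma \ref{Lker}(1). This gives $\|P_t^{\ab}\|_{1\to\infty}\ge\prod_{i\le n}(1+\varepsilon_i)$, so \eqref{crit} is necessary.

Conversely, \eqref{crit} forces $a_i+b_i\to\infty$. By Lemma \ref{Lker}(2), $|p_t^{a_i,b_i}-1|\le2\varepsilon_i$ for large $i$. So $\prod_ip_t^{a_i,b_i}$ converges uniformly to a positive continuous function on the compact space $([0,1]^\N)^2$. Integration over cylinder sets shows that it is the density of the product semigroup. The result follows from \eqref{def}.
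\end{proof}

\begin{proof}[Proof of Corollary \ref{C4}]
(a) Put $\sigma_i=2a_i+2b_i=1+\theta+(i-1)\alpha$. Clearly \eqref{crit} holds. The product density is continuous on $([0,1]^\N)^2$, and the range of $\Psi$ is dense in $[0,1]^\N$. So the supremum and the infimum of $p_t^{\ab}$ are the products of those of the factors.

For $i\ge2$ we have $\sigma_i>1$. Hence $(a_i,b_i)$ is regular and $K_{a_i,b_i}\ge(\sigma_i-1)/6\ge c\sigma_i$. Also $\inf_i(a_i\wedge b_i)>0$. By Theorem \ref{T21} and Lemma \ref{Lker}(4),
\begin{equation}\label{dom}
t\,|\log p_t^{a_i,b_i}|\le C\e^{-c\sigma_it},\qquad i\ge1,\ t\le1.
\end{equation}

(b) Keep $a$ fixed, and let $t\to0$ with $\sigma t\to s\in(0,\infty)$. Put $\varphi(u)=(1+u)\log(1+u)-u\log u$. By \eqref{en} and Stirling's formula, $\log e_n(1)^2=2\sigma\varphi(n/\sigma)+O(\log(n+\sigma))$. Lemma \ref{Lker}(2) and Laplace's method give
$$\sigma^{-1}\log\sup p_t\to\Theta_+(s):=\sup_{u>0}\big\{2\varphi(u)-\tfrac s2u(1+u)\big\}.$$
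Next, for $m>0$,
$$-\frac1\sigma\log\mathbb E\,\e^{-\sigma^2m\tau/2}=\frac1\sigma\sum_{k\ge1}\log\Big(1+\frac{\sigma^2m}{k(k+\sigma-1)}\Big)\to\omega(m):=\int_0^\infty\log\Big(1+\frac m{u(1+u)}\Big)\dd u.$$
The derivative $\omega'$ decreases strictly from $\infty$ to $0$. So Lemma \ref{Lker}(3) and the G\"artner--Ellis theorem give
$$-\sigma^{-1}\log\inf p_t\to\Theta_-(s):=\sup_{m>0}\big\{\omega(m)-\tfrac s2m\big\}.$$
The points $\sigma_it$ have spacing $\alpha t$. By \eqref{dom} and dominated convergence, the two limits in the corollary are $\pm\alpha^{-1}\int_0^\infty s\,\Theta_\pm(s)\dd s$.

(c) The functions $\Theta_\pm$ are convex and decreasing, and $0\le s\Theta_\pm(s)\le C\e^{-cs}$ by \eqref{dom}. Two integrations by parts give $\int_0^\infty s\Theta_\pm\dd s=\frac16\int_0^\infty s^3\dd\Theta_\pm'(s)$.

For $\Theta_+$, write the maximizer as $u=(\e^{2v}-1)^{-1}$. Then $s=8v\tanh v$ and $\Theta_+'=-1/(8\sinh^2v)$. Therefore
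$$\int_0^\infty s\Theta_+\dd s=\frac{64}3\int_0^\infty\frac{v^3}{\cosh^2v}\dd v=24\zeta(3).$$

For $\Theta_-$, we have $\Theta_-'=-m/2$ at $s=2\omega'(m)$. If $m=1/(4\cosh^2v)$, then $s=4v\coth v$. If $m=1/(4\cos^2v)$, then $s=4v\cot v$. Therefore
$$\int_0^\infty s\Theta_-\dd s=\frac1{12}\int_0^\infty(2\omega'(m))^3\dd m=\frac83\int_0^\infty\frac{v^3\dd v}{\sinh^2v}+\frac83\int_0^{\pi/2}\frac{v^3\dd v}{\sin^2v}.$$
The first integral equals $\frac32\zeta(3)$. The second equals $-6\int_0^{\pi/2}v\log\sin v\dd v=\frac34\pi^2\log2-\frac{21}8\zeta(3)$. The total is $2\pi^2\log2-3\zeta(3)$.
\end{proof}

\end{document}
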